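\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\let\De=\Delta
\let\eps=\varepsilon
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Riesz transforms on connected sums by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

All manifolds in this paper are smooth, connected and without boundary. On a complete Riemannian manifold $(M,g)$ of infinite volume, the non-negative Laplacian $\De$ is self-adjoint and injective on $L^2(M)$, and $\|du\|_2=\|\De^{1/2}u\|_2$ for $u$ in the domain $W^{1,2}(M)$ of $\De^{1/2}$. The Riesz transform is the isometry
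$$T=d\De^{-1/2}:L^2(M)\to L^2(M;T^*M)$$
determined by $du=T\De^{1/2}u$. An operator $Q$ defined on $L^2$ is called bounded on $L^p$ if $\|Qf\|_p\le C\|f\|_p$ for all $f\in L^2\cap L^p$, and $\|Q\|_{p\to p}$ denotes the best constant.

The Riesz transform of $\R^n$ is bounded on $L^p$ for $1<p<\infty$. Carron, Coulhon and Hassell determined how much of this range survives when copies of $\R^n$ are glued together.

\begin{theo}[\cite{CCH}]\label{thA}
Suppose that $M$ is complete, has dimension $n\ge3$, and consists of a compact part and $k\ge 2$ Euclidean ends. For $1<p<\infty$, its Riesz transform is bounded on $L^p$ if and only if $p<n$.
\end{theo}

We say that $M$ is \emph{isometric at infinity} to $M_1\sqcup\dots\sqcup M_k$ if there are compact sets $K\subset M$ and $K_i\subset M_i$ such that $M\setminus K$ is isometric to the disjoint union of the $M_i\setminus K_i$. For $\nu>2$ we consider the Sobolev inequality
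\begin{equation}\label{S}\tag{$S_\nu$}
\|u\|_{\frac{2\nu}{\nu-2}}\le C\|du\|_2\qquad\text{for all }u\in C_0^\infty,
\end{equation}
which forces a complete manifold to have infinite volume. Carron found the following general form of the positive half of Theorem~\ref{thA}.

\begin{theo}[\cite{C}]\label{thB}
Let $\nu>3$ and $\nu/(\nu-1)<p<\nu$. Let $M_0$ be a complete manifold that satisfies \eqref{S}, has Ricci curvature bounded from below and has positive injectivity radius. If the Riesz transform of $M_0$ is bounded on $L^p$, then so is that of every complete manifold isometric at infinity to finitely many copies of $M_0$.
\end{theo}

His proof builds a parametrix for the Poisson semigroup, corrects it with the Green operator of $\R_+\times M$, and estimates the error. We give a short proof which uses no parametrix and no gradient estimate for a kernel. It also shows that several hypotheses can be dropped.

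\begin{theo}\label{main}
Let $\nu>2$ and $1<p<\nu$. Let $M_1,\dots,M_k$ be complete manifolds that satisfy \eqref{S} and whose Riesz transforms are bounded on $L^p$. Then the Riesz transform is bounded on $L^p$ on every complete manifold $M$ isometric at infinity to $M_1\sqcup\dots\sqcup M_k$.
\end{theo}

Theorem~\ref{thB} is the case $M_1=\dots=M_k=M_0$. By Theorem~\ref{thA}, the condition $p<\nu$ cannot be relaxed.

Here is the idea. Let $J$ be the operator that cuts off a function on $M$ and moves it to a model $M_i$, whose Laplacian is $\De_i$. We have to bound $\De_i^{1/2}J\De^{-1/2}$ on $L^p$. The difficulty is that square roots are not local. But this operator is the midpoint of the family $\De_i^{z}J\De^{-z}$, $0\le z\le1$, and the two endpoints are easy:
\begin{itemize}
\item $J$ is bounded on $L^q$ for every $q$;
\item $\De_iJ\De^{-1}$ is bounded on $L^r$ for $1<r<\nu/2$, by the Leibniz rule and \eqref{S}.
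\end{itemize}
Complex interpolation gives the exponents with $2/p=1/q+1/r$, and these fill the interval $1<p<\nu$.

The closest later work follows Carron's parametrix. Devyver \cite{D} used it to treat $\nu>2$, as well as some exponents $p\ge\nu$. He keeps the Ricci bound and assumes boundedness on the model for an interval of exponents that extends beyond $\nu/(\nu-2)$. He \cite{He} used it to glue the reverse inequality $\|\De^{1/2}u\|_p\le C\|du\|_p$ for $1<p<\nu$, also under a Ricci bound. Other methods apply to particular classes: see Jiang \cite{J} for doubling manifolds with Gaussian heat kernel bounds, and Hassell and Sikora \cite{HS} for product ends. For $1<p\le2$, Chen, Jiang, Li and Li \cite{CJLL} have recently proved boundedness on every complete non-compact manifold. None of these results is used here.

Passing from a second order estimate to a first order one by means of imaginary powers is a known device. On $L^2$ it is the Heinz--Kato inequality. It has been used for Schr\"odinger operators by Auscher and Ben Ali \cite{AB} and by Badr and Ben Ali \cite{BB}. The step from $n/2$ to $n$ also occurs for the Stokes operator of an exterior domain \cite{GS,BM}. Our contribution is to apply this device to a cut-off map between two different manifolds, for which we know of no earlier reference.

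\section{Analytic preliminaries}

From now on $M$ and $M_1,\dots,M_k$ are as in Theorem~\ref{main}, with Laplacians $\De$ and $\De_i$. Write $M\setminus K=E_1\sqcup\dots\sqcup E_k$, where $E_i$ is identified with $M_i\setminus K_i$ and $K_i\neq\emptyset$. Fix a smooth function $\chi_i$ on $M_i$ that vanishes near $K_i$ and equals $1$ outside a compact set. We also regard $\chi_i$ as a function on $M$ supported in $E_i$. Then $\chi_0=1-\sum_{i=1}^k\chi_i$ belongs to $C_0^\infty(M)$.

We work with $\De+\eps$, $\eps>0$, so that negative powers are bounded on $L^2$. Constants denoted by $C$ never depend on $\eps$.

\subsection{A Sobolev inequality}
The following fact is known \cite{C98}. We include a proof for completeness.

\begin{prop}\label{sob}
The manifold $M$ satisfies \eqref{S}.
\end{prop}

\begin{proof}
Put $2^*=2\nu/(\nu-2)$. Let $\Omega\Subset M$ be a smooth connected domain containing $\supp\chi_0$, let $u\in C_0^\infty(M)$, and let $c$ be the mean of $u$ on $\Omega$. Testing \eqref{S} on functions concentrated near a point of $M_1$ shows that $\nu\ge\dim M$. So the Sobolev--Poincar\'e inequality on $\Omega$ gives
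$$\|u-c\|_{L^{2^*}(\Omega)}\le C\|du\|_2 .$$
The function $v_i=c+\chi_i(u-c)$ belongs to $C_0^\infty(M_i)$, and $dv_i=\chi_i\,du+(u-c)\,d\chi_i$ with $d\chi_i$ supported in $\Omega$. Hence
$$\|v_i\|_{2^*}\le C\|dv_i\|_2\le C\|du\|_2 .$$
Since $v_i=c$ on a fixed neighbourhood of $K_i$, this gives $|c|\le C\|du\|_2$. Thus $u$ is controlled on $\Omega$. On $E_i\setminus\Omega$ it equals $v_i$.
\end{proof}

\subsection{An estimate on the resolvent}
The heat semigroup is a contraction on each $L^r$. By the theorem of Nash and Varopoulos \cite{V}, inequality \eqref{S} implies
$$\|e^{-t\De}f\|_\infty\le Ct^{-\frac{\nu}{2r}}\|f\|_r\qquad(t>0,\ 1\le r<\infty).$$

\begin{lem}\label{res}
Let $1<r<\nu/2$ and let $\Omega\Subset M$ be open. For $f\in L^2\cap L^r$, the function $u=(\De+\eps)^{-1}f$ satisfies
$$\|\De u\|_r+\|u\|_{L^r(\Omega)}\le C\|f\|_r .$$
\end{lem}

\begin{proof}
We have $u=\int_0^\infty e^{-\eps t}e^{-t\De}f\,dt$. Therefore $\|\eps u\|_r\le\|f\|_r$, and $\|\De u\|_r=\|f-\eps u\|_r\le2\|f\|_r$. As $\Omega$ has finite volume,
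$$\|e^{-t\De}f\|_{L^r(\Omega)}\le C\min\bigl(1,t^{-\frac{\nu}{2r}}\bigr)\|f\|_r,$$
which is integrable in $t$ because $r<\nu/2$.
\end{proof}

We shall combine this with interior elliptic regularity \cite[Chapter 9]{GT}: if $1<s<\infty$, $\Omega'\Subset\Omega\Subset M$ and $u,\De u\in L^s(\Omega)$, then
\begin{equation}\label{ell}
\|u\|_{W^{2,s}(\Omega')}\le C\bigl(\|\De u\|_{L^s(\Omega)}+\|u\|_{L^s(\Omega)}\bigr).
\end{equation}

\subsection{An interpolation lemma}
We use two classical theorems, neither of which involves any geometry.

The first is the multiplier theorem of Stein \cite{St70}, in the form given by Cowling \cite{Co}. If an injective operator $L$ generates a symmetric semigroup $e^{-tL}$ that is contractive on all $L^q$, then $\|m(L)\|_{q\to q}\le C_q\sup|m|$ for $1<q<\infty$ and every bounded holomorphic function $m$ on $\{\re\lambda>0\}$. In particular, on any complete manifold of infinite volume and for $y\in\R$,
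\begin{equation}\label{bip}
\|(\De+\eps)^{iy}\|_{q\to q}\le Ce^{\pi|y|/2},\qquad
\|\De^{1/2}(\De+\eps)^{-1/2}\|_{q\to q}\le C.
\end{equation}

The second is Stein's interpolation theorem \cite{St56}. Let $Q_z$, $0\le\re z\le1$, be bounded operators between two $L^2$ spaces. Suppose that each function $z\mapsto\langle Q_zf,h\rangle$ is bounded and continuous on the strip and holomorphic in its interior. If $\|Q_{iy}\|_{q\to q}$ and $\|Q_{1+iy}\|_{r\to r}$ are at most $Ne^{\pi|y|}$ for all $y$, then $\|Q_{1/2}\|_{p\to p}\le CN$, where $2/p=1/q+1/r$ and $C$ is an absolute constant.

\begin{lem}\label{int}
Let $X$ and $Y$ be complete manifolds of infinite volume, and put $A=\De_X+\eps$ and $B=\De_Y+\eps$. Let $J:L^2(X)\to L^2(Y)$ be a bounded operator that maps $D(A)$ into $D(B)$. Suppose that, for some $q,r\in(1,\infty)$,
$$\|J\|_{q\to q}\le N\qquad\text{and}\qquad\|BJA^{-1}\|_{r\to r}\le N.$$
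Then $B^{1/2}JA^{-1/2}$ is defined on all of $L^2(X)$, and
$$\|B^{1/2}JA^{-1/2}\|_{p\to p}\le CN\qquad\text{for }\ \frac2p=\frac1q+\frac1r.$$
\end{lem}

\begin{proof}
Consider $Q_z=B^zJA^{-z}$. On the edges of the strip,
$$Q_{iy}=B^{iy}JA^{-iy},\qquad Q_{1+iy}=B^{iy}(BJA^{-1})A^{-iy}.$$
By \eqref{bip}, these have norm at most $CNe^{\pi|y|}$ on $L^q$ and on $L^r$ respectively. So the lemma follows from Stein's interpolation theorem, once we check that the theorem applies to $Q_z$.

For $f\in L^2(X)$ and $h\in D(B)$, the function $F(z)=\langle JA^{-z}f,B^{\bar z}h\rangle$ is bounded and continuous on the strip, and holomorphic inside. The operator $BJA^{-1}$ is bounded on $L^2$ by the closed graph theorem. Hence $|F(z)|\le C_\eps\|f\|_2\|h\|_2$ on both edges, and by the three lines theorem on the whole strip. Since $D(B)$ is a core for $B^{\bar z}$, this means that $JA^{-z}f\in D(B^z)$ and $\|Q_z\|_{2\to2}\le C_\eps$. By density, $\langle Q_zf,h\rangle$ has the required properties for every $h\in L^2(Y)$.
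\end{proof}

\section{Proof of the main theorem}

\subsection{The cut-off construction}
We move all of $M$, including its compact part, into the models. For $1\le j\le k$, let $U_j=E_j$ and let $\Phi_j:U_j\to M_j\setminus K_j$ be the given isometry. Next write
$$\chi_0=\chi_{k+1}+\dots+\chi_m,$$
where each $\chi_j$ is smooth and compactly supported in a coordinate ball $U_j$. For $j>k$, put $M_j=M_1$ and let $\Phi_j$ be any diffeomorphism from $U_j$ onto a coordinate ball of $M_1$. Thus $\sum_{j=1}^m\chi_j=1$. For a function $u$ on $M$, define a function on $M_j$ by
$$J_ju=(\chi_ju)\circ\Phi_j^{-1},\qquad\text{extended by zero.}$$

Let $g_j$ be the metric of $M_j$. The metrics $g$ and $\Phi_j^*g_j$ are uniformly equivalent on $\supp\chi_j$. Hence $J_j$ is bounded on every $L^s$, and
\begin{equation}\label{sum}
\|du\|_p\le\sum_{j=1}^m\|d(\chi_ju)\|_p\le C\sum_{j=1}^m\|dJ_ju\|_p\qquad(u\in W^{1,2}(M)).
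\end{equation}

Read on $U_j$, the difference $\De_jJ_j-J_j\De$ is a differential operator of order at most two. Its coefficients are smooth and have compact support, contained in $\supp d\chi_j$ if $j\le k$ and in $\supp\chi_j$ if $j>k$. By \eqref{ell}, there is an open set $\Omega\Subset M$ such that, for $1<s<\infty$,
\begin{equation}\label{comm}
\|\De_jJ_ju-J_j\De u\|_s\le C\bigl(\|\De u\|_{L^s(\Omega)}+\|u\|_{L^s(\Omega)}\bigr).
\end{equation}
On a complete manifold $D(\De)=\{u\in L^2:\De u\in L^2\}$, so the case $s=2$ shows that $J_j$ maps $D(\De)$ into $D(\De_j)$.

\begin{lem}\label{end}
If $1<r<\nu/2$, then $\|(\De_j+\eps)J_j(\De+\eps)^{-1}\|_{r\to r}\le C$.
\end{lem}

\begin{proof}
Let $f\in L^2\cap L^r$ and $u=(\De+\eps)^{-1}f$. Then
$$(\De_j+\eps)J_ju=J_jf+(\De_jJ_j-J_j\De)u.$$
Apply \eqref{comm} with $s=r$, and then Lemma~\ref{res}.
\end{proof}

\subsection{The Riesz transform on $M$}
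As $q$ ranges over $(1,\infty)$ and $r$ over $(1,\nu/2)$, the sum $1/q+1/r$ takes every value in $(2/\nu,2)$. Since $1<p<\nu$, we can choose $q$ and $r$ so that this sum is $2/p$. Lemmas~\ref{int} and~\ref{end} then give
\begin{equation}\label{half}
\|(\De_j+\eps)^{1/2}J_j(\De+\eps)^{-1/2}\|_{p\to p}\le C.
\end{equation}

Let $f\in L^2\cap L^p$ and $u=(\De+\eps)^{-1/2}f$. If $T_j$ is the Riesz transform of $M_j$, then
$$dJ_ju=T_j\,\bigl[\De_j^{1/2}(\De_j+\eps)^{-1/2}\bigr]\,\bigl[(\De_j+\eps)^{1/2}J_j(\De+\eps)^{-1/2}\bigr]f.$$
The three factors are bounded on $L^p$ uniformly in $\eps$: the first by hypothesis, the second by \eqref{bip} and the third by \eqref{half}. So \eqref{sum} yields
$$\|d(\De+\eps)^{-1/2}f\|_p\le C\|f\|_p .$$
By the spectral theorem, $d(\De+\eps)^{-1/2}f=T\De^{1/2}(\De+\eps)^{-1/2}f$ tends to $Tf$ in $L^2$ as $\eps\to0$. Fatou's lemma, along a sequence that converges almost everywhere, gives $\|Tf\|_p\le C\|f\|_p$. This proves Theorem~\ref{main}, and with it Theorem~\ref{thB}. \qed

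\subsection{A comment on manifolds with non-negative Ricci curvature}
This last part is not needed for Theorem~\ref{main}. Apart from ensuring infinite volume, the Sobolev inequality was used only to bound $\|u\|_{L^r(\Omega)}$ in Lemma~\ref{res}. A weaker hypothesis suffices for that, by the classical trick of truncating a Green potential.

\begin{prop}\label{heat}
Theorem~\ref{main} remains true if \eqref{S} is replaced by the following condition: for each $i$ there is a point $o_i\in M_i$ such that the heat kernel of $M_i$ satisfies $H^i_t(o_i,x)\le Ct^{-\nu/2}$ for all $x\in M_i$ and $t\ge1$.
\end{prop}

\begin{proof}
The condition forces $M_i$ to have infinite volume. Let $r$, $f$ and $u$ be as in Lemma~\ref{res}, and let $r'$ be the conjugate exponent. On a smooth domain $\Omega\Subset M$, the function $u$ is the sum of a harmonic function and of the solution of the Dirichlet problem with right-hand side $\De u$. Hence, for $\Omega'\Subset\Omega$,
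$$\|u\|_{L^r(\Omega')}\le C\bigl(\|\De u\|_r+\|u\|_{L^1(\Omega)}\bigr).$$
As $\|\De u\|_r\le2\|f\|_r$, it is enough to bound $\|u\|_{L^1(\Omega)}$.

The heat kernel has mass at most one, so $\|H^i_t(o_i,\cdot)\|_{r'}\le Ct^{-\nu/(2r)}$ for $t\ge1$. Thus $w_i=\int_1^\infty H^i_t(o_i,\cdot)\,dt$ is a positive function in $L^{r'}(M_i)$. It satisfies $\De_iw_i=H^i_1(o_i,\cdot)>0$, and so it is smooth. Choose $c>0$ with $w_i>c$ on $K_i$ for all $i$. Let $\theta$ be smooth, concave and non-decreasing on $[0,\infty)$, equal to the identity near $0$ and constant on $[c,\infty)$. Put $w=\theta(w_i)$ on $E_i$ and $w=\theta(c)$ on $K$. Then $w$ is a smooth positive function in $L^{r'}(M)$ with $\De w\ge0$, and $\De w>0$ where $w$ is small.

Take a non-zero $\varphi\in C_0^\infty(M)$ with $0\le\varphi\le\De w$. The maximum principle on an exhaustion of $M$ gives $\int_0^\infty e^{-t\De}\varphi\,dt\le w$. The heat kernel of $M$ is positive, so $1_\Omega\le Ce^{-\De}\varphi$. Therefore
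$$\|u\|_{L^1(\Omega)}\le\int_0^\infty\langle|f|,e^{-t\De}1_\Omega\rangle\,dt\le C\langle|f|,w\rangle\le C\|w\|_{r'}\|f\|_r.\qedhere$$
\end{proof}

When the Ricci curvature is non-negative, $H_t(o,x)\le C/\vol B(o,\sqrt t)$ by Li and Yau \cite{LY}, and the Riesz transform is bounded on $L^p$ for $1<p<\infty$ by Bakry \cite{B}. Proposition~\ref{heat} therefore gives the following statement, which is obtained in \cite{C} for $\nu>3$ and $p>\nu/(\nu-1)$.

\begin{cor}
Let $\nu>2$. Let $M_1,\dots,M_k$ be complete manifolds with non-negative Ricci curvature, with points $o_i\in M_i$ such that $\vol B(o_i,R)\ge cR^\nu$ for some $c>0$ and all $R\ge1$. On every complete manifold isometric at infinity to $M_1\sqcup\dots\sqcup M_k$, the Riesz transform is bounded on $L^p$ for $1<p<\nu$.
\end{cor}

\end{document}
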